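\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Proj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\bc}{\mathbf c}
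\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\e}{\mathbf e}
\newcommand{\iu}{\mathtt i}
\newcommand{\tC}{\widetilde C}
\newcommand{\tn}{\tilde n}
\newcommand{\tb}{\tilde\beta}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

\title[The Schoen Threefold and Black Hole Entropy]{Gromov--Witten Invariants of the Schoen Threefold\\ and Black Hole Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katz--Klemm--Vafa predicted that the BPS indices formed from the all-genus Gromov--Witten invariants of a compact Calabi--Yau threefold grow like $e^{S}$. Here $S$ is the Bekenstein--Hawking entropy of a five-dimensional black hole, which is of order $d^{3/2}$ in the degree $d$. We prove a lower bound of this order, with the predicted constant, for a simply connected Calabi--Yau threefold: the Schoen threefold, polarized so that its elliptic fibres are small. We also prove that any upper bound of the form $\exp(O(d^{3/2}))$ implies an exact asymptotic formula, which contains the predicted correction by the second Chern class. The proof identifies the partition function near a two-torsion point with a count of rank two sheaves, and computes its polar part by wall-crossing.
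\end{abstract}

\maketitle

\section{Introduction}

Let $X=R\times_{\Proj^1}B$ be the Schoen threefold, the fibre product of two general rational elliptic surfaces. It is a simply connected projective Calabi--Yau threefold, and $\pi\colon X\to B$ is an elliptic fibration with a section $\sigma$. Let $f\in H^2(B)$ be the class of a fibre of $B\to\Proj^1$, and put $W=\sigma+\frac12\pi^*f$. The Gromov--Witten invariants $N_{g,\beta}$ of $X$ determine its Gopakumar--Vafa invariants $n_{g,\beta}$ by
\begin{equation}\label{eq:GV}
\sum_{g,\ \beta\ne0}N_{g,\beta}(2\pi\lambda)^{2g-2}Q^\beta
=\sum_{g,\ \beta\neq0}\ \sum_{l\ge1}\frac{n_{g,\beta}}{l}\,(2\sin\pi l\lambda)^{2g-2}Q^{l\beta}.
\end{equation}
The \emph{BPS index} of charge $\beta$ and spin $j\in\Z$ is the finite sum
\[
\Omega(\beta,j)=\sum_{g\ge0}\binom{2g+2}{g+1+j}n_{g,\beta}.
\]
Katz--Klemm--Vafa \cite{KKV} proposed that on any compact Calabi--Yau threefold these integers count the microstates of a black hole. If $H$ is ample, $j$ is fixed, and $\beta$ tends to infinity along the ray through $H^2$, then $\log\Omega(\beta,j)$ should be asymptotic to the Bekenstein--Hawking entropy
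\begin{equation}\label{eq:BH}
S_{\rm BH}(\beta)=\frac{4\pi}{3\sqrt{2H^3}}\,(H\cdot\beta)^{3/2};
\end{equation}
see \cite[\S2]{HKMT}. Our main result says that the indices of $X$ do become this large.

\begin{maintheorem}[proved in \S\ref{sec:proofA}]\label{thm:A}
Let $\omega$ be an ample class on $B$ and let $H=W+M\pi^*\omega$. For all sufficiently large $M$,
\[
\limsup_{H\cdot\beta\to\infty}\ \frac{\log\max_j|\Omega(\beta,j)|}{(H\cdot\beta)^{3/2}}\ \ge\ \frac{4\pi}{3\sqrt{2H^3}}.
\]
In particular, the left-hand side is positive for every ample class $H$ on $X$.
\end{maintheorem}

Our second result is an alternative. Either the indices outgrow $\exp(K\,S_{\rm BH})$ for every constant $K$, or their total follows the black hole formula very precisely. For a curve class $C$ on $B$, let
\[
\Omega(C,n)=\sum_{\substack{\pi_*\beta=C\\ W\cdot\beta=n}}\ \sum_j\Omega(\beta,j)
=\sum_{\substack{\pi_*\beta=C\\ W\cdot\beta=n}}\ \sum_g4^{g+1}n_{g,\beta},
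\qquad n\in\Z+\tfrac12f\cdot C .
\]

\begin{maintheorem}[proved in \S\ref{sec:proofB}]\label{thm:B}
Suppose that the $\limsup$ in Theorem~\ref{thm:A} is finite. Let $\omega$ be ample on $B$ and let $M$ be sufficiently large. As $C$ tends to infinity along the ray through $\omega$, with $n=\frac12M\,\omega\cdot C+O(1)$, we have
\[
\Omega(C,n)\ \sim\ 2^{-5/4}\,\frac{n^{9/4}}{(C^2)^{7/4}}\,
\exp\Big(\pi\sqrt{2\big(n+\tfrac32\big)\big(C+\tfrac32f\big)^2}\,\Big).
\]
\end{maintheorem}

These values of $(C,n)$ follow the ray through $H^2$, and on that ray $S_{\rm BH}=\pi\sqrt{2nC^2}$. The shifts by $\frac32$ replace $\beta$ by $\beta+\frac18c_2(X)$. This is the higher-derivative correction to the entropy predicted by supergravity \cite{CDKL}, \cite[\S3.2]{HKMT}.

\subsection{Modularity at Finite String Coupling}
Coates--Iritani \cite{CI} showed that the Gromov--Witten potentials of local $\Proj^2$ are quasi-modular, by treating their exponential as a wave function. That wave function is a formal series in the string coupling $\lambda$, and they point out that the formal treatment conceals a possible non-perturbative theory. The structure in each fixed genus has since been clarified further; for instance the conifold gap is now a theorem for local $\Proj^2$ \cite{Brini} and for the quintic \cite{CGYZ}.

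The entropy conjecture is a basic question that lies beyond fixed genus. In a fixed genus one expects growth $e^{O(d)}$ in the degree $d$. The index $\Omega$ involves all genera up to order $d^2$, and $\Omega(C,n)$ is essentially a coefficient of \eqref{eq:GV} at the \emph{finite} coupling $\lambda=\frac12$.

For the Schoen threefold, quasi-modularity in each genus is a theorem of Oberdieck--Pixton \cite{OP}. It gives, for each $C$, a series $Z_C(\tau,\lambda)$ that transforms like a Jacobi form of index about $C^2/2$. Modularity alone controls the coefficient of $q^n$ in the Cardy range $n\gg C^2$. In \eqref{eq:BH}, however, all charges grow at the same rate, so $n$ is of order $d$ and the index is of order $d^2$. The principal part at a cusp then has about $d^2$ terms, whose contributions to the coefficient of $q^n$ cannot be estimated one at a time. We need a formula for essentially all of them.

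\subsection{Summary of the Argument}
The Laurent coefficients of $Z_C$ at $\lambda=\frac12$ are quasi-modular forms for $\Gamma_0(2)$. Their expansions at the cusp $0$ are given by $Z_C$ near $\lambda=-\tau/2$. We compute these expansions as follows.

\begin{maintheorem}[see Corollary~\ref{cor:Jacobi} and Theorem~\ref{thm:polar} for precise statements]\label{thm:C}
The expansion of $Z_C$ near $\lambda=-\tau/2$ is the generating series of Donaldson--Thomas invariants of rank two sheaves on $X$ that are stable of degree one on the generic fibre of $\pi$. Up to a remainder whose pole in $q$ has order at most linear in $C$, it is an explicit bilinear expression in the series $Z_{C'}$ expanded near $\lambda=0$.
\end{maintheorem}

The first statement is proved in \S\ref{sec:FM}, using a relative Fourier--Mukai transform and a sequence of wall-crossings, each of which only re-expands a rational function. The second is proved in \S\ref{sec:polar}. There we move the polarization away from the large-base limit, and the rank two sheaves break into pairs of ideal sheaves.

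Theorem~\ref{thm:C} collects the principal part into products of genus expansions, which are modular in their own right. In \S\ref{sec:estimates} this gives an integral formula for the coefficient of $q^n$, in which one term dominates and has exactly the size \eqref{eq:BH}. The other terms are controlled by invariants whose fibre degree is bounded by a constant times $\omega\cdot C$. For large $M$, these have at most about two thirds of the $H$-degree of $(C,n)$. So if all indices were smaller than predicted, the dominant term would survive and contradict that assumption. This proves Theorem~\ref{thm:A}.

\begin{remark}[What is not proved]
Theorems~\ref{thm:A} and~\ref{thm:C} are unconditional. We do not prove the upper bound assumed in Theorem~\ref{thm:B}. We also treat the maximum and the sum over the spin $j$, and not a single fixed spin.
\end{remark}

\begin{remark}[Related work]
The entropy of these black holes was first derived microscopically with extended supersymmetry, corresponding to $K3\times E$, by Strominger--Vafa and Breckenridge--Myers--Peet--Vafa \cite{SV,BMPV}. In that case an explicit Siegel modular form allows one to leave the Cardy range \cite{CM}. For elliptic Calabi--Yau threefolds there are physical derivations based on the Cardy formula \cite{Vafa,HMVV}; see also \cite{HVX} for the quintic. Strong numerical evidence for \eqref{eq:BH} is given by Huang--Klemm--Mari\~no--Tavanfar \cite{HKMT} and Alexandrov--Klemm--Pioline \cite{AKP}. We know of no earlier proof of a lower bound $\exp(c\,d^{3/2})$ for a simply connected Calabi--Yau threefold.

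Huang--Katz--Klemm \cite{HKK} conjectured that $Z_C$ is a Jacobi form, and Oberdieck--Shen \cite{OS} proved the elliptic transformation law for reduced $C$. We need this law for all $C$, and it comes out of the same argument as the rank two statement. That argument builds on \cite{OS}, on Toda's wall-crossing for one-dimensional sheaves \cite{Toda}, and on the idea of Beentjes--Calabrese--Rennemo \cite{BCR} that a wall-crossing can amount to a re-expansion. The idea of describing polar terms by pairs of rank one objects is due, in the setting of D4-branes, to Denef--Moore \cite{DM}.
\end{remark}

\medskip
\noindent{\bf List of Notation}
\begin{center}
\begin{tabular}{ll}
\toprule
$\e(x)$, $q$, $y$ & $e^{2\pi\iu x}$, $\e(\tau)$, $\e(\lambda)$.\\
$|C|$, $k$, $m$ & $\omega\cdot C$, \ $f\cdot C$, \ $\frac12(C^2-f\cdot C)$.\\
$\tb$, $\tC$, $\tn$ & $\beta-\frac1{24}c_2(X)$, \ $\pi_*\tb=C-\frac12f$, \ $W\cdot\tb=n-\frac12$.\\
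$H_M$ & the polarization $W+M\pi^*\omega$.\\
$Z_C$ & the partition function with base class $C$; see \eqref{eq:ZC}.\\
$Z^{(r)}_C$ & its analogue for sheaves of rank $r$; see \eqref{eq:Zr}.\\
$Y_\bw$ & the contribution of a wall $\bw$; see \eqref{eq:Yw}.\\
$x_+$ & $\max(x,0)$.\\
\bottomrule
\end{tabular}
\end{center}

\section{Notation and Preliminaries}

\subsection{The Schoen Threefold}
Each of $R$ and $B$ has twelve nodal fibres, lying over disjoint subsets of $\Proj^1$. All fibres of $\pi$ are integral, $K_B=-f$, and the Euler characteristic of $X$ is zero. We have
\[
\Pic X=\Z\sigma\oplus\pi^*\Pic B\oplus E_8,
\]
where $E_8$ is pulled back from the orthogonal complement of the section and the fibre in $\Pic R$. Write $(\nu,\nu)$ for the positive definite form on $E_8$. Then
\[
W^2=0,\quad W\nu=0,\quad \pi_*\nu=0,\quad \pi_*(\nu^2)=-(\nu,\nu)f,\quad
c_2(X)=12\big(W\pi^*f+\pi^*[\mathrm{pt}]\big).
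\]
We call $C=\pi_*\beta$ the \emph{base class} of $\beta$ and $n=W\cdot\beta$ its \emph{fibre degree}. The divisor $\sigma+\pi^*f$ is nef, so $n\ge-k/2$ when $\beta$ is effective.

Replacing $\omega$ by a multiple, we assume throughout that $\omega$ is integral and that $\omega-f$ is ample. Then $k\le|C|$ for effective $C$, and $H_M$ is ample for $M\ge1$. Note that
\begin{equation}\label{eq:HM}
H_M^2=M\,\pi^*\omega\cdot(2W+M\pi^*\omega),\qquad H_M^3=3M^2\omega^2.
\end{equation}

\subsection{Curve-Counting Invariants}\label{sec:counts}
Write the exponential of \eqref{eq:GV} as $\sum_\beta Z_\beta(\lambda)Q^\beta$. For each $\beta$ only finitely many $n_{g,\beta}$ are non-zero \cite{DIW}, so $Z_\beta$ is a rational function of $y$. Let $I_{s,\beta}$ be the Donaldson--Thomas invariant of ideal sheaves with Chern character $(1,0,-\beta,-s)$. The threefold $X$ is a complete intersection in $\Proj^1\times\Proj^2\times\Proj^2$ with Euler characteristic zero. The GW/PT and DT/PT correspondences \cite{PP,BrHall} therefore give the Laurent expansion
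\[
Z_\beta=\sum_sI_{s,\beta}(-y)^s.
\]
A one-dimensional subscheme of degree $d$ in a projective space has $\chi(\cO)\ge-d^2$. Taking logarithms, we see that
\begin{equation}\label{eq:Castelnuovo}
\Omega(\beta,j)=0\quad\text{unless}\quad|j|\le\mathrm{const}\cdot(H_1\cdot\beta)^2 .
\end{equation}
For $z\in E_8\otimes\C$ set
\begin{equation}\label{eq:ZC}
Z_C(\tau,z,\lambda)=\sum_{\pi_*\beta=C}Z_\beta(\lambda)\,q^{\tn}\,\e(z\cdot\beta),
\qquad Z_C(\tau,\lambda)=Z_C(\tau,0,\lambda).
\end{equation}
For $C=0$ this is $\eta(\tau)^{-12}$ \cite[Theorem~6.9]{Toda}. Hence, by \eqref{eq:GV}, the poles in $\C^\times$ of the coefficients of $Z_C$ have order at most $2|C|$, and lie at roots of unity of order at most $|C|$.

\begin{theorem}[{Oberdieck--Pixton \cite[Theorem~1 and Corollary~1]{OP}}]\label{thm:OP}
Expand $Z_C(\tau,z,\lambda)$ as a formal Laurent series in $\lambda$. Its coefficients are holomorphic on $\HH\times(E_8\otimes\C)$, and for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\Z)$ we have
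\[
Z_C\Big(\gamma\tau,\frac z{c\tau+d},\frac\lambda{c\tau+d}\Big)
=\xi(\gamma)^{k+1}(c\tau+d)^{-6}\,
\e\Big(\frac{c\,(m\lambda^2+\frac k2(z,z))}{c\tau+d}\Big)Z_C(\tau,z,\lambda),
\]
where $\xi(\gamma)=\pm1$ is the character of $\eta^{12}$.
\end{theorem}

\subsection{Hall Algebras}\label{sec:Hall}
We work in the motivic Hall algebra of coherent sheaves on $X$. The product $\mathcal A*\mathcal B$ counts extensions with subsheaf in $\mathcal A$ and quotient in $\mathcal B$. Let $\cM$ be a constructible set of sheaves with automorphism group $\C^\times$, bounded in each Chern character $\gamma$. It has Behrend-weighted Euler characteristics $\DT(\cM,\gamma)$, and we set $\DT(\cM)=\sum_\gamma\DT(\cM,\gamma)e_\gamma$. We use two results.
\begin{itemize}
\item[(H1)] The map $\DT$ extends to a Lie algebra homomorphism, defined on Joyce's Lie algebra of virtually indecomposable elements, where
\[
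[e_\gamma,e_{\gamma'}]=(-1)^{\chi(\gamma,\gamma')-1}\chi(\gamma,\gamma')\,e_{\gamma+\gamma'}
\]
\cite[Theorem~5.14]{JS}.
\item[(H2)] Let $\cS$ consist of $0$ and the semistable objects of a given slope, for a permissible weak stability condition. Then $\log\cS$ is virtually indecomposable \cite[Theorem~8.7]{Joyce}.
\end{itemize}
Write $\DT(\log\cS)=\sum N_\gamma e_\gamma$. An identity $\cM*\cS=\cS*\cM'$, with finitely many terms in each class, then implies that
\begin{equation}\label{eq:conj}
\DT(\cM)=\exp\Big(\ad\sum N_\gamma e_\gamma\Big)\DT(\cM').
\end{equation}

\section{Fourier--Mukai Transforms and Re-Expansion}\label{sec:FM}

\subsection{Charges}
Let $v(E)=\ch(E)\sqrt{\td X}$. The \emph{charge} of $E$ is
\[
\bv(E)=(v',v'')=\big(\pi_*(W\,v(E)),\ \pi_*v(E)\big)\in H^*(B,\Q)^{2}.
\]
We write its components of degree $0$, $2$ and $4$ as $u$, $\bc=(c',c'')$ and $p=(p_1,p_2)$. Thus $u$ consists of the rank and the degree on a fibre of $\pi$. An ideal sheaf has
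\begin{equation}\label{eq:normalform}
u=(1,0),\qquad\bc=(0,-\tC),\qquad p=(-\tn,-s).
\end{equation}
Tensoring with $\pi^*L$ multiplies $\bv$ by $e^L$. We call multiplication by $e^L$ a \emph{twist}, and allow $L\in H^2(B,\Q)$. Let $\Phi$ be the relative Fourier--Mukai transform whose kernel is the normalized Poincar\'e sheaf on $X\times_BX$ \cite{BM}, \cite[\S1]{OS}.

\begin{lemma}\label{lem:charge}
We have $\bv(E(\sigma))=e^{-f/2}(v',v'+v'')$ and $\bv(\Phi E)=e^{-f/2}(v'',-v')$.
\end{lemma}

\begin{proof}
The first formula follows from $W^2=0$. For the second, let $G$ be a vector bundle on $B$ and put $g=\ch(G)(1+\frac12[\mathrm{pt}])$. The sheaves $\cO_\sigma\otimes\pi^*G$ and $\pi^*G$ have charges $g\cdot(-\frac f2,1+\frac f2)$ and $g\cdot(1,\frac f2)$. Their transforms are $\pi^*G$ and $\cO_\sigma\otimes\pi^*(G\otimes K_B)[-1]$, so the formula holds on the span of these classes. This span maps isomorphically onto $H^*(B,\Q)^2$. Its orthogonal complement for the Euler form is the kernel of $\bv$, and $\Phi$ preserves both subspaces.
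\end{proof}

Let $u=(r,a)$ be primitive with $r>0$. A sheaf has \emph{type $u$} if its restriction to the generic fibre of $\pi$ is the stable bundle of rank $r$ with determinant $\cO(a\sigma)$. Such a sheaf may have torsion. Its \emph{base class} $C(E)$ is defined by
\[
\tC(E)=C(E)-\tfrac12f=ac'-rc''.
\]
This expression is invariant under twists and under $\SL(2,\Z)$. For given $u$ and $C$, the component $\bc$ is unique up to twists by $\Pic B$. The discriminant $\Delta(E)=c_1^2-2r\ch_2$ satisfies
\begin{equation}\label{eq:disc}
\pi_*\Delta(E)=2\tC(E)+r^2f.
\end{equation}

\begin{lemma}\label{lem:torsionfree}
Fix $u=(r,a)$ and $\bc$. For all sufficiently large $M$, a torsion-free sheaf with these invariants and with $c_1\in a\sigma+\pi^*\Pic B$ is $H_M$-slope semistable if and only if it has type $u$, and it is then slope stable. On the set of such sheaves $p_1$ is bounded above, and those with $p_1$ and $p_2$ bounded below form a bounded family.
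\end{lemma}

\begin{proof}
By \eqref{eq:HM}, a given torsion-free sheaf is stable for all large $M$ if its generic fibre is stable, and is unstable for all large $M$ otherwise. So it suffices to bound the values $M\ge2$ at which such a sheaf $E$ can be strictly semistable. Let $E'\subset E$ be saturated, of rank $0<r'<r$, and of the same slope as $E$. Write
\[
\xi=rc_1(E')-r'c_1(E)=a'W+\nu-\pi^*b.
\]
Here $a'\neq0$ because $u$ is primitive, and $\xi\cdot H_M^2=0$ says that $2|b|=Ma'\omega^2$. Apply the Bogomolov inequality for the nef divisors $2W+M\pi^*\omega$ and $\pi^*\omega$ \cite[Theorem~3.2]{Langer} to $E'$ and $E/E'$. It gives
\[
r^2\Delta(E)\cdot\pi^*\omega\ \ge\ -\xi^2\cdot\pi^*\omega\ =\ 2a'|b|+(\nu,\nu)|f|\ \ge\ M\omega^2.
\]
By \eqref{eq:disc} this bounds $M$. For fixed large $M$ we have $\ch_2\cdot H_M=p_1+\mathrm{const}$ and $\ch_3=p_2+\mathrm{const}$. The remaining claims are therefore the Bogomolov inequality and the boundedness theorem \cite[Theorem~4.4]{Langer}.
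\end{proof}

From now on $u=(r,1)$ with $r\in\{1,2\}$. Twist the charge of a sheaf $E$ of type $u$ so that $c'=0$, and call the resulting degree four component $(p_1^\circ,p_2^\circ)$. Set
\begin{equation}\label{eq:ns}
\tn(E)=-p_2^\circ+m/r^2,\qquad s(E)=p_1^\circ-rp_2^\circ+2m/r,
\end{equation}
where $m=\frac12\tC^2$. These numbers are obtained by applying $(v',v'')\mapsto(v'',rv''-v')$ and then twisting by $\tC/r$, which brings the charge to the form \eqref{eq:normalform}. By Lemma~\ref{lem:charge}, if $\Phi E$ is an ideal sheaf tensored with a line bundle, then $C(E)$, $\tn(E)$ and $s(E)$ are the invariants of that ideal sheaf.

Given $C$, choose a corresponding $\bc$ and define
\begin{equation}\label{eq:Zr}
Z^{(r)}_C(q,y)=\sum_\gamma\DT(\gamma)\,q^{\tn(\gamma)}(-y)^{s(\gamma)}.
\end{equation}
Here $\DT(\gamma)$ counts the torsion-free sheaves of type $(r,1)$ with Chern character $\gamma$, and the sum is over all $\gamma$ with the chosen $\bc$. We also write $Z_C(q,y)$ for $Z_C(\tau,\lambda)$ expanded in $q$ and $y$.

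\begin{theorem}\label{thm:reexpansion}
There is a finite product $\mathsf D$ of factors $1-q^ay^b$ with $b>0$ such that
\[
\mathsf D\cdot Z_C^{(r)}(q,y)=\mathsf D\cdot Z_C(q,y).
\]
\end{theorem}

\subsection{Vertical Sheaves}
A sheaf is \emph{vertical} if it vanishes on the generic fibre of $\pi$. It is a \emph{fibre sheaf} if it is supported on finitely many fibres. A vertical sheaf $V$ has $c_1(V)=\pi^*c'$ with $c'$ effective, $c''=\pi_*\ch_2(V)$, and $p_1=W\cdot\ch_2(V)$. If $V$ has dimension two, we set
\[
\mu(V)=(\mu_1,\mu_2)=\Big(\frac{|c''|}{|c'|},\frac{p_1}{|c'|}\Big)\in\Q^2,
\]
ordered lexicographically. Sheaves of smaller dimension are given larger slope than all of these, and are ordered among themselves by their usual slope.

On the subsheaves of a pure two-dimensional $V$, the number $\mu_1$ is bounded above, as one sees over the generic points of the support of $c'$. The sum $\mu_1+\mu_2$ is a multiple of the usual $H_1$-slope, so it is also bounded above. Thus $\mu$ is a weak stability condition with Harder--Narasimhan filtrations.

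Let $\theta=a_0/r_0$ be a fraction in lowest terms with $r_0>0$. Choose a composition $\Psi=\Psi_\theta$ of the functors $\Phi^{\pm1}$, $\otimes\cO(\pm\sigma)$ and shifts, which sends $(r_0,a_0)$ to $(0,-1)$ and sends skyscraper sheaves to sheaves. We take $\Psi_0=\Phi$. Relative transforms preserve semistability on integral fibres \cite{BK}. So the kernels of $\Psi$ and of $\Psi'=\Psi^{-1}[-1]$ are flat families of fibre sheaves, and we have the following standard picture \cite{BrEll,BM}.

Let $\cW^\theta_i$ be the category of sheaves $E$ such that $\Psi E[i]$ is a sheaf. Then $(\cW_0^\theta,\cW_1^\theta)$ is a torsion pair, so every sheaf sits in a unique sequence
\begin{equation}\label{eq:WIT}
0\to E_0\to E\to E_1\to0,\qquad E_i\in\cW_i^\theta.
\end{equation}
The functor $\Psi[i]$ identifies $\cW_i^\theta$ with the category $\cW'_{1-i}$ defined in the same way by $\Psi'$. A semistable fibre sheaf lies in $\cW_1^\theta$ if $p_2\le\theta p_1$, and in $\cW_0^\theta$ otherwise. The same description holds over the generic point of any curve in $B$. It follows that a vertical sheaf lies in $\cW_1^\theta$ if and only if:
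\begin{itemize}
\item its two-dimensional subsheaves have $\mu_1\le\theta$; and
\item its other subsheaves are fibre sheaves with $p_2\le\theta p_1$.
\end{itemize}
We say that a sheaf is \emph{$\theta$-admissible} if all its vertical subsheaves lie in $\cW_1^\theta$. For $\theta\le0$ this implies that it is $0$-admissible.

\begin{lemma}\label{lem:admissible}
Let $\theta\le0$ and let $E$ be a $\theta$-admissible sheaf of type $(r,1)$.
\begin{itemize}
\item[(a)] The sheaf $\Psi E_0$ is torsion-free.
\item[(b)] The class $C(E)$ is effective.
\item[(c)] Let $V$ be a two-dimensional vertical quotient of $E$ with $\mu_1(V)\le0$, or a two-dimensional Harder--Narasimhan factor of the torsion subsheaf of $E$. Then
\[
|c'(V)|\,\big(1-r\mu_1(V)\big)\le|C(E)|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The torsion subsheaf of $\Psi E_0$ is vertical and lies in $\cW_1'$. It is therefore $\Psi V$ for a vertical $V\in\cW_0^\theta$. The image of the corresponding map $V\to E$ lies in both $\cW_0^\theta$ and $\cW_1^\theta$. So this map is zero, and $V=0$.

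(b) Take $\theta=0$ in \eqref{eq:WIT}. Then $C(E)=C(E_0)+c'(E_1)-rc''(E_1)$. By (a), $\Phi E_0$ is torsion-free of rank one, so $C(E_0)$ is the base class of a curve. The classes $c'(E_1)$ and $-c''(E_1)=c'(\Phi E_1[1])$ are effective.

(c) The left-hand side is the contribution of $V$ to $|C(E)|$. For a quotient, apply (b) to the kernel. For a factor of the torsion subsheaf, apply (b) to the torsion-free quotient of $E$, and note that the other factors contribute non-negatively.
\end{proof}

Fix $C$. In what follows we only meet sheaves of type $u$ with $|C(E)|\le|C|$. By (c), the slopes $\mu_1(V)$ that occur there lie in a finite set $\Theta\subset\Q_{\le0}$. We include $0$ in $\Theta$.

\subsection{Boundedness}
Fix a rational number $\theta\le0$, and define the \emph{level} to be $\ell_\theta=\theta p_1-p_2$.

\begin{lemma}\label{lem:bounded}
Let $\cE_\theta$ be the set of $\theta$-admissible sheaves that have no vertical quotient with $\mu_1<\theta$. Consider the members of $\cE_\theta$ with a fixed $\bc$ that are of type $(r,1)$, or those that are vertical. Let $L,x\in\Q$.
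\begin{itemize}
\item[(a)] The level $\ell_\theta$ is bounded below.
\item[(b)] Suppose that $\ell_\theta\le L$ and that all vertical quotients have $\mu\ge(\theta,x)$. Then $p_1$ is bounded below, and the sheaves with $p_1$ bounded above form a bounded family.
\item[(c)] Suppose that the sheaves have type $(r,1)$, that $\ell_\theta\le L$, and that all vertical subsheaves have $\mu\le(\theta,x)$. Then $p_1$ is bounded above.
\end{itemize}
\end{lemma}

\begin{proof}
Use \eqref{eq:WIT}, and put $A=\Psi E_0$ and $G=\Psi E_1[1]$. In the vertical case $A=0$. The effective class $c'(G)=r_0\big(\theta c'(E_1)-c''(E_1)\big)$ has degree at most zero, since $E\in\cE_\theta$. So it vanishes, and $G$ has dimension at most one. By Lemma~\ref{lem:admissible}(c) there are finitely many possibilities for $\bc(E_1)$, and hence for $\bc(A)$ and for the base class of $G$. Lemma~\ref{lem:charge} gives
\begin{align}
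r_0\,\ell_\theta(E)&=p_1(G)-p_1(A)+O(1),\label{eq:level}\\
p_1(E)&=r_0\big(\chi(G)-p_2(A)\big)+O\big(1+|\ell_\theta(E)|\big).\label{eq:position}
\end{align}
The sheaf $A$ is torsion-free, so $p_1(A)$ is bounded above by Lemma~\ref{lem:torsionfree}. The number $p_1(G)$ is the fibre degree of an effective curve, so it is bounded below. This proves (a).

In (b), equation \eqref{eq:level} shows that $p_1(A)$ and the degree of $G$ are bounded. Hence $p_2(A)$ is bounded above. Let $G\to G'$ be a surjection with kernel $K$. Then $G'\in\cW_0'$, so $G'=\Psi V'[1]$ for a vertical sheaf $V'$. The cokernel of the induced map $E_1\to V'$ is $H^1(\Psi'K)$, which is a fibre sheaf because $\dim K\le1$. The image $V''$ is a quotient of $E$, and it is either a fibre sheaf or has $\mu_1=\theta$. Therefore
\[
r_0\,\chi(G')+O(1)=p_1(V')\ge p_1(V'')\ge\min\big(0,\ x\,|c'(V'')|\big).
\]
So $\chi$ is uniformly bounded below on the quotients of $G$, and \eqref{eq:position} shows that $p_1(E)$ is bounded below. If $p_1(E)$ is also bounded above, then $\chi(G)$ and $p_2(A)$ are bounded. In that case $A$ lies in a bounded family by Lemma~\ref{lem:torsionfree}. So does $G$, because its Hilbert polynomial is bounded and its minimal slope is bounded below. This proves (b).

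For (c), let $V\subset E$ be the largest subsheaf of slope $\mu_1=\theta$, or zero if there is none. Then $p_1(V)\le x|c'(V)|$, and $\ell_\theta(V)$ is bounded below by (a). Hence $\ell_\theta(E/V)$ is bounded above. Choose a rational $\theta'<\theta$ such that $[\theta',\theta)$ does not meet $\Theta$. Then $E/V\in\cE_{\theta'}$, so $\ell_{\theta'}(E/V)$ is bounded below. Since $\ell_\theta-\ell_{\theta'}=(\theta-\theta')p_1$, the number $p_1(E/V)$ is bounded above.
\end{proof}

In particular, the $\mu$-semistable sheaves with a given Chern character are bounded. (For vertical sheaves the proof does not use $\theta\le0$.) Semistability for $\mu_1$ is an open condition, since it says that $V$ is pure and that $\Psi V[1]$ is a sheaf of dimension one. The quotients of such a $V$ that destabilize it for $\mu_2$ are bounded, by Grothendieck's lemma. So $\mu$-semistability is open and $\mu$ is permissible. The sets of sheaves used below are defined by conditions on the Harder--Narasimhan filtrations of the torsion subsheaf and of $E_1$. They are therefore constructible.

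\subsection{The Proof of Theorem~\ref{thm:reexpansion}}

\subsubsection*{Step 1: one slope}
Fix $\theta\in\Theta$. For $x\in\Q\cup\{\pm\infty\}$, let $\cM_{\theta,x}$ be the set of sheaves of type $u$ such that:
\begin{itemize}
\item every non-zero vertical subsheaf has $\mu\le(\theta,x)$;
\item every non-zero vertical quotient has $\mu>(\theta,x)$.
\end{itemize}
These sheaves are simple. Indeed, an endomorphism differs from a scalar by one with vertical image, and that image is both a subsheaf and a quotient. Let $\cS_x$ consist of $0$ and the semistable sheaves of slope $(\theta,x)$. By Lemma~\ref{lem:admissible}(c), the only relevant values of $x$ lie in $\frac1N\Z$, where $N=2\cdot|C|!$. For such $x$ we have
\begin{equation}\label{eq:Hall}
\cM_{\theta,x}*\cS_x=\cS_x*\cM_{\theta,x-1/N}.
\end{equation}
To see this, note that both sides equal the set of sheaves of type $u$ whose vertical subsheaves have $\mu\le(\theta,x)$ and whose vertical quotients have $\mu\ge(\theta,x)$. For the right-hand side, take the largest subsheaf in $\cS_x$. For the left-hand side, repeatedly take the kernel of a surjection onto a non-zero member of $\cS_x$. This process stops because each step lowers $|C(E)|$. Both filtrations are unique, as $\Hom(\cS_x,\cM_{\theta,x-1/N})=0=\Hom(\cM_{\theta,x},\cS_x)$.

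Put $\mathsf Z_x(\bc)=\sum_\gamma\DT(\cM_{\theta,x},\gamma)\,\bt^{p(\gamma)}$, summed over the classes $\gamma$ with the given $\bc$. Let $\cR$ be the ring of series in $\bt$ that have only finitely many terms of level at most $L$, for every $L$. By Lemma~\ref{lem:bounded}, $\mathsf Z_0(\bc)\in\cR$.

The members of $\cS_x$ have $p_1=x|c'|$. So parts (a) and (b) of Lemma~\ref{lem:bounded} show that only finitely many decompositions of a given class occur as $x$ runs from $0$ to $+\infty$. Parts (a) and (c) show the same from $0$ to $-\infty$. In each class, therefore, $\cM_{\theta,x}$ equals $\cM_{\theta,\pm\infty}$ for $\pm x\gg0$.

A member $V$ of $\cS_x$ has $\bc(V)=(\Gamma,\theta\Gamma)$ with $\Gamma$ effective. For $E$ of type $u$,
\begin{equation}\label{eq:Euler}
\chi(V,E)=p_1(V)-rp_2(V)+\Gamma\cdot\big(\theta c'(E)-c''(E)\big).
\end{equation}
The Euler form vanishes between any two such sheaves $V$. Applying \eqref{eq:conj} to \eqref{eq:Hall} therefore gives
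\[
\mathsf Z_{\pm\infty}(\bc)=\sum_{|\Gamma|\le|C|}K^\pm_\Gamma\ \mathsf Z_0\big(\bc-(\Gamma,\theta\Gamma)\big),
\qquad
\sum_\Gamma K_\Gamma^\pm\,\mathsf v^\Gamma=\exp\Big(\sum_{\Gamma\ne0}h^\pm_\Gamma\,\mathsf v^\Gamma\Big),
\]
where
\[
h_\Gamma^+=\sum_{p_1(\gamma)>0}a_\gamma\bt^{p(\gamma)},\qquad
h_\Gamma^-=-\sum_{p_1(\gamma)\le0}a_\gamma\bt^{p(\gamma)},\qquad
a_\gamma=(-1)^{\chi(\gamma,E)-1}\chi(\gamma,E)\,N_\gamma.
\]
In these sums $\gamma$ runs over the vertical classes with $\bc(\gamma)=(\Gamma,\theta\Gamma)$.

Tensoring with $\pi^*\omega$ identifies $\cS_x$ with $\cS_{x+1}$, and so preserves $N_\gamma$. It adds $|\Gamma|(1,\theta)$ to $p(\gamma)$, and by \eqref{eq:Euler} it adds a constant to $\chi(\gamma,E)$. Let $\delta_\theta=1-\bt^{N(1,\theta)}$. It follows that $\delta_\theta^2(h_\Gamma^+-h_\Gamma^-)=0$. Thus $\delta_\theta^2h^+_\Gamma$ and $\delta_\theta^2h^-_\Gamma$ are the same element of $\cR$, and so are $\delta_\theta^{2|C|}K_\Gamma^+$ and $\delta_\theta^{2|C|}K_\Gamma^-$. We conclude that
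\begin{equation}\label{eq:oneslope}
\delta_\theta^{2|C|}\,\mathsf Z_{+\infty}(\bc)=\delta_\theta^{2|C|}\,\mathsf Z_{-\infty}(\bc).
\end{equation}

\subsubsection*{Step 2: all slopes}
If $\theta<\theta'$ are consecutive in $\Theta$, then $\cM_{\theta,+\infty}=\cM_{\theta',-\infty}$. If $\theta$ is the least element of $\Theta$, then $\cM_{\theta,-\infty}$ is the set of all torsion-free sheaves of type $u$. In the variables of \eqref{eq:Zr}, $\delta_\theta=1-q^{-N\theta}y^{N(1-r\theta)}$. Set $\mathsf D=\prod_{\theta\in\Theta}\delta_\theta^{2|C|}$. By \eqref{eq:oneslope}, $Z_C^{(r)}$ and the series for $\cM_{0,+\infty}$ agree after multiplication by $\mathsf D$.

\subsubsection*{Step 3: fibre sheaves}
Let $\cF$ be the set of fibre sheaves in $\cW_1^0$, and let $\cN$ be the set of $0$-admissible sheaves of type $u$ in $\cW_0^0$. Then
\[
\cN*\cF=\cF*\cM_{0,+\infty}.
\]
Indeed, both sides are the set of $0$-admissible sheaves of type $u$ with no two-dimensional vertical quotient of slope $\mu_1\le0$. The left-hand side comes from \eqref{eq:WIT}, and the right-hand side from the largest fibre subsheaf. Non-zero members of $\cF$ have $\ell_0\ge0$ and $p_1>0$, so by Lemma~\ref{lem:bounded} there are finitely many terms in each class.

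The invariants $N_\gamma$ of semistable fibre sheaves are multiples of the Euler characteristic of $X$, because the functors $\Psi_\theta$ identify them with the invariants of zero-dimensional sheaves; see \cite[\S6]{Toda} and \cite[\S6.3]{JS}. So they vanish. Factoring $\cF$ by slope and applying \eqref{eq:conj}, we find that $\DT(\cN)=\DT(\cM_{0,+\infty})$.

Finally, $\Phi$ maps $\cN$ to the torsion-free sheaves of type $(1,-r)$, by Lemma~\ref{lem:admissible}(a). Conversely, such a sheaf lies in $\cW_1'$, because its $\cW_0'$-part is vertical. It is therefore $\Phi E$ for some $E\in\cW_0^0$, and $E$ receives no non-zero map from a vertical member of $\cW_0^0$. So $\Phi$ is an isomorphism between these two open substacks. The torsion-free sheaves of type $(1,-r)$ are the ideal sheaves tensored with line bundles $\cO(-r\sigma)\otimes\pi^*L$. By the remark after \eqref{eq:ns}, the series for $\cN$ is $Z_C(q,y)$. \qed

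\subsection{Expansions at Torsion Points}

\begin{corollary}\label{cor:Jacobi}
The series $Z_C(\tau,\lambda)$ is a meromorphic Jacobi form of weight $-6$ and index $m$, with character $\xi^{k+1}$, whose poles lie at torsion points. The coefficient of each power of $q$ in
\begin{equation}\label{eq:Y}
Y_C=q^{m/4}y^{-m}\,Z_C^{(2)}(q,q^{-1/2}y)
\end{equation}
is a rational function of $y$. Expanding these functions at $\lambda=0$ gives the Laurent expansion of $\e(m\tau/4-m\lambda)\,Z_C(\tau,\lambda-\tau/2)$.
\end{corollary}

\begin{proof}
Let $\phi_{0,1}$ and
\[
\phi_{-2,1}=(y-2+y^{-1})\prod_{i\ge1}\frac{(1-q^iy)^2(1-q^iy^{-1})^2}{(1-q^i)^4}
\]
be the standard weak Jacobi forms of index one. Put $\Pi=\prod_{b=1}^{N}\phi_{-2,1}(\tau,b\lambda)^N$, with $N$ so large that $\mathsf D$ divides this product and that the coefficients of $\psi=\Pi Z_C$ are Laurent polynomials in $y$. The exponents $(\tn,s)$ of $Z_C$ lie in a half-plane $\tn\ge\mathrm{const}$. By Lemma~\ref{lem:torsionfree}, those of $Z_C^{(r)}$ lie in a half-plane $\tn-s/r\ge\mathrm{const}$. For any real $\kappa$ and $L$, the series $\Pi/\mathsf D$ has finitely many terms $q^ay^b$ with $a-\kappa b\le L$. We may thus multiply Theorem~\ref{thm:reexpansion} by $\Pi/\mathsf D$, and we obtain
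\begin{equation}\label{eq:psi}
\Pi\,Z_C^{(r)}=\psi.
\end{equation}

For $r=1$, equation \eqref{eq:ns} gives $Z_C^{(1)}(q,y)=q^my^{2m}Z_C(q,qy)$. So $\psi$ formally satisfies the elliptic transformation law of some index $m'>0$. It is also even in $\lambda$. Such series form a space of dimension $m'+1$ over the Laurent series in $q^{1/2}$, and hence
\[
\psi=\sum_{i=0}^{m'}\psi_i(q)\,\phi_{-2,1}^i\,\phi_{0,1}^{m'-i}.
\]
The $\psi_i$ are determined triangularly by the Taylor coefficients of $\psi$ at $\lambda=0$. By Theorem~\ref{thm:OP} they converge on $\HH$, and $Z_C=\psi/\Pi$ satisfies the modular transformation law.

For $r=2$, Lemma~\ref{lem:torsionfree} shows that $Y_C$ lies in the field $\Q(\!(y)\!)(\!(q^{1/8})\!)$. So we may substitute $y\mapsto q^{-1/2}y$ in \eqref{eq:psi} and divide by $\Pi(q,q^{-1/2}y)$. The latter is a power of $q$ times a Laurent polynomial in $y$ times a series $1+O(q^{1/2})$ with Laurent polynomial coefficients. The remaining statements follow.
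\end{proof}

\section{The Polar Part at a Two-Torsion Point}\label{sec:polar}

\begin{definition}\label{def:wall}
A \emph{wall} for the class $C$ is a triple $\bw=(P,C_1,C_2)$. Here $C_1$ and $C_2$ are effective classes on $B$, possibly zero, and
\[
P=aW+\nu-\pi^*b\in\Pic X
\]
has $a>0$ odd and $\nu\in2E_8$. We require that
\begin{equation}\label{eq:wall}
ab=C+\tfrac32f-\Gamma,\quad\text{where }\Gamma=2C_1+2C_2+\tfrac12(\nu,\nu)f,
\qquad\text{and}\qquad2|b|>a\omega^2.
\end{equation}
We write $D=|C_1|+|C_2|$, so that $2D\le|\Gamma|<|C+\frac32f|$.
\end{definition}

The number of walls, and the sizes of $a$, $\nu$ and $b$, are bounded by a polynomial in $|C|$. For a wall $\bw$ and $i=1,2$, set
\[
A_i(\xi_i,\lambda_i)=\e(-\xi_i\,b\cdot\tC_i)\ Z_{C_i}\big(\tfrac\tau2+a\xi_i,\ \xi_i\nu,\ \lambda_i\big).
\]
Write $\partial_x=\frac1{2\pi\iu}\frac\partial{\partial x}$ and $\epsilon_P=(-1)^{m+\chi(\cO(P))+1}$, and define
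\begin{equation}\label{eq:Yw}
Y_\bw(\tau,\lambda)=\epsilon_P\,q^{-b^2/8}
\Big[\Big(\frac{P^3}6-\partial_{\xi_1}-\partial_{\xi_2}-\partial_{\lambda_1}+\partial_{\lambda_2}\Big)A_1A_2\Big]_{\substack{\xi_1=-\xi_2=\lambda\\ \lambda_1=\lambda_2=2\lambda}}.
\end{equation}
This has a pole of order at most $2D+1$ at $\lambda=0$.

\begin{theorem}\label{thm:polar}
There is a constant $c$, depending only on $\omega$, such that for every effective class $C\ne0$,
\[
Y_C=\sum_\bw Y_\bw+O\big(q^{-c|C|}\big).
\]
\end{theorem}

\begin{proof}
Consider torsion-free sheaves of rank two with base class $C$ and with a fixed first Chern class in $\sigma+\pi^*\Pic B$. Let $Y^M$ be the series defined as in \eqref{eq:Zr} and \eqref{eq:Y}, but counting the $H_M$-slope stable sheaves. By \eqref{eq:ns}, a class contributes to it the monomial
\[
(-1)^s\,q^{-p_1^\circ/2}\,y^{\,p_1^\circ-2p_2^\circ},\qquad s=p_1^\circ-2p_2^\circ+m,\qquad -p_1^\circ=\tfrac14W\cdot\Delta-1.
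\]
By Lemma~\ref{lem:torsionfree}, $Y^M=Y_C$ for large $M$. For $M$ just above $1$, the Bogomolov inequality $\Delta\cdot H_M\ge0$ and \eqref{eq:disc} show that $Y^M=O(q^{-c|C|})$. It remains to compute the jumps at $M>1$.

A strictly semistable sheaf is an extension of two sheaves $E_i=I_i\otimes L_i$ of the same slope, where $I_i$ is an ideal sheaf with invariants $(\beta_i,s_i)$. Put $P=L_1-L_2=aW+\nu-\pi^*b$. Since $P\equiv c_1\bmod2$, the number $a$ is odd and $\nu\in2E_8$. We order the factors so that $a>0$. The slopes are equal when $2|b|=Ma\omega^2$. After the twist that makes $c'=0$, the total Mukai vector is $e^{W/2}$ times
\[
e^{P/2}v(I_1)+e^{-P/2}v(I_2)=
\Big(2,\ 0,\ \tfrac14P^2-\tb_1-\tb_2,\ -s_1-s_2-\tfrac12P\cdot(\tb_1-\tb_2)\Big).
\]
We have $\pi_*(P^2)=-2ab-(\nu,\nu)f$ and $W\cdot P^2=b^2$. So the condition on the base class is the first equation in \eqref{eq:wall}, with $C_i=\pi_*\beta_i$, and
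\[
-p_1^\circ=\tn_1+\tn_2-\tfrac14b^2,\qquad
p_1^\circ-2p_2^\circ=2s_1+2s_2+P\cdot(\tb_1-\tb_2).
\]
Conversely, every wall arises in this way, from a pair $(L_1,L_2)$ that is unique up to a simultaneous twist by $\Pic B$.

Fix a critical value of $M$. Let $\cM^\pm$ be the sets of stable sheaves just above and just below it, and let $\mathcal A_i$ be the set of rank one torsion-free sheaves in the class of $E_i$. Harder--Narasimhan filtrations give
\[
\cM^++\sum\mathcal A_1*\mathcal A_2=\cM^-+\sum\mathcal A_2*\mathcal A_1,
\]
since both sides are the set of semistable sheaves. The sums are finite in each class. By (H1), the invariant jumps by $\sum(-1)^{\chi-1}\chi\,I_{s_1,\beta_1}I_{s_2,\beta_2}$, where
\[
\chi=\chi(E_2,E_1)=\tfrac16P^3-P\cdot(\tb_1+\tb_2)-s_1+s_2.
\]
Modulo $2$ we have
\[
s+\chi+s_1+s_2\equiv m+\tfrac16P^3-2P\cdot\tb_2\equiv m+\chi(\cO(P)).
\]
So the total sign is $\epsilon_P(-1)^{s_1+s_2}$. Since $P\cdot\tb_i=a\tn_i+\nu\cdot\beta_i-b\cdot\tC_i$, the sum over $\beta_i$ and $s_i$ is \eqref{eq:Yw}.
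\end{proof}

Put $b_0=C+\frac32f$. When $|C|$ is large there is a \emph{leading wall} $\bw_0$, with $a=1$, $\Gamma=0$ and $b=b_0$. For this wall $P^3=3b_0^2$ and $\chi(\cO(P))=\frac12b_0^2+1-k$. Hence $m+\chi(\cO(P))=C^2+1$ and $\epsilon_P=(-1)^k$. The function $Y_{\bw_0}$ is regular at $\lambda=0$, and
\begin{equation}\label{eq:leading}
Y_{\bw_0}(\tau,0)=(-1)^k\,q^{-b_0^2/8}\,\Big[\big(\tfrac12b_0^2-k-\partial_{\tau'}\big)\,\eta(\tau')^{-24}\Big]_{\tau'=\tau/2}.
\end{equation}

\begin{remark}
Here is a check on the signs. If $C$ is a section of $B\to\Proj^1$, then $Z_C=-E_4\,\eta^{-24}/\phi_{-2,1}$, and so $Y_C=-q^{-3/4}-2(y+y^{-1})q^{-1/4}+\cdots$. The first term is given by \eqref{eq:leading}. The second is what \eqref{eq:Yw} gives for the two triples with $a=1$, $\nu=0$ and $\{C_1,C_2\}=\{0,C\}$. Each of these two contributions has a pole at $\lambda=0$, and the poles cancel.
\end{remark}

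\section{Estimates}\label{sec:estimates}

\subsection{The Setting}
Put $h=1/M$. Let $C$ be an integral class on the ray through $\omega$, let $d=|C|$, and let $n=d/2h+O(1)$ lie in $\Z+\frac k2$. Define
\[
T=\sqrt{\frac{b_0^2}{8n+12}},\qquad S=\pi\sqrt{(2n+3)\,b_0^2},\qquad
\alpha=\frac S{|b_0|},\qquad U=h^{1/3}\alpha.
\]
Then
\begin{equation}\label{eq:scales}
2\pi T\big(n+\tfrac32\big)=\frac{\pi b_0^2}{4T}=\frac S2,\qquad
\alpha\sim\pi\sqrt{\frac d{h\,\omega^2}},\qquad T\sim\frac{h\alpha}{2\pi}.
\end{equation}
One should think of $\alpha$ as the entropy per unit of base degree, and of $U$ as a much smaller loss that we can afford per unit of degree.

The letter $c$ denotes positive constants that depend only on $\omega$. We take $h$ small in terms of $\omega$, and then $d$ large in terms of $h$. So $T\le U$, every fixed power of $d$ is at most $e^U$, $cU\le\alpha/100$, and $n=o(S)$.

Let $c_0$ be a large constant that depends only on $\omega$. It is chosen so that all the classes whose invariants are used below satisfy $H_1\cdot\beta\le c_0d$. Throughout this section we fix $0\le\kappa\le\frac35$ and assume that
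\begin{equation}\label{eq:hyp}
|\Omega(\beta,j)|\le\exp\big(\kappa\alpha|\pi_*\beta|+U\,H_1\cdot\beta\big)
\qquad\text{whenever }|\pi_*\beta|\le d\text{ and }H_1\cdot\beta\le c_0d.
\end{equation}
For small $h$, the classes with invariants $(C,n)$ lie far outside this range.

\subsection{The Genus Expansion}

\begin{lemma}\label{lem:low}
Let $\beta$ be in the range of \eqref{eq:hyp}, and let $\lambda_0\in\{0,\frac12\}$. The coefficient of $(\lambda-\lambda_0)^j$ in $Z_\beta$ has absolute value at most
\[
\exp\big(\kappa\alpha|\pi_*\beta|+cU(H_1\cdot\beta+j_+)\big).
\]
\end{lemma}

\begin{proof}
For any class $\beta'$ we have
\[
\sum_gn_{g,\beta'}(2\sin\pi l\lambda)^{2g-2}=(2\sin\pi l\lambda)^{-4}\sum_j\Omega(\beta',j)(-y^l)^j.
\]
Suppose that $l\beta'$ is a summand of $\beta$. On the circle $|\lambda-\lambda_0|=d^{-3}$, this expression is bounded by a power of $d$ times $\max_j|\Omega(\beta',j)|$, by \eqref{eq:Castelnuovo}. It has no pole inside the circle except possibly at $\lambda_0$. The number of effective classes of a given degree grows polynomially. So there are at most $c^{H_1\cdot\beta}$ ways to write $\beta$ as an ordered sum of classes $l\beta'$. Now exponentiate \eqref{eq:GV} and apply Cauchy's estimate.
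\end{proof}

Let $G_2=\pi^2E_2/3$, so that $G_2(\gamma\tau)=(c\tau+d)^2G_2(\tau)-2\pi\iu c(c\tau+d)$ for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. For a class $C'$ we write $k'$ and $m'$ for the analogues of $k$ and $m$.

\begin{lemma}\label{lem:values}
Let $|C'|\le d$, let $i,|j|\le5d$, and let $a$ and $\nu$ be bounded by a fixed power of $d$. For $|\tau|\le1$ and $\Im\tau\ge1/2T$, the coefficient of $\xi^i\lambda^j$ in $Z_{C'}(\tau+a\xi,\xi\nu,\lambda)$ has absolute value at most
\[
\exp\big(\kappa\alpha|C'|+cU(1+|C'|+i+|j|)\big).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:OP}, the coefficient of $\xi^i\lambda^j$ in
\[
\eta^{12(k'+1)}\,Z_{C'}(\tau,\xi\nu,\lambda)\,
\exp\Big(G_2\cdot\big(m'\lambda^2+\tfrac12k'(\nu,\nu)\xi^2\big)\Big)
\]
is a holomorphic modular form for $\SL(2,\Z)$ of weight $w=6k'+i+j$. By Lemma~\ref{lem:low}, its Fourier coefficients up to $q^{w/12}$ satisfy a bound of the required shape. By Lemma~\ref{lem:Sturm}, so do its values on the strip $1/4T\le\Im\tau\le2$. On this strip $|\eta|^{-1}\le e^{cT}$ and $|G_2|\le cT^2$, so we may remove the two extra factors. Cauchy's estimate on a disc of radius $1/4T$ accounts for the shift by $a\xi$.
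\end{proof}

Let $\bw$ be a wall for a class $C'$ with $|C'|\le d$. Let $T/2\le t\le T$, let $\hat\tau\in[-1,1]+\iu/t$, and let $j\le2d$. Lemma~\ref{lem:values} and \eqref{eq:Yw} give
\begin{equation}\label{eq:Ybound}
\big|\text{coefficient of $\lambda^j$ in }Y_\bw(\hat\tau,\lambda)\big|
\le\exp\Big(\frac{\pi b^2}{4t}+\kappa\alpha D+cU(1+D+j_+)\Big).
\end{equation}
The Hodge index theorem gives $b^2\le|b|^2/\omega^2$. Also $|b_0|^2/\omega^2=b_0^2+O(1)$, because $C$ is proportional to $\omega$. Put $d'=d-|C'|$, so that $a|b|=|b_0|-d'-|\Gamma|$. Then
\begin{equation}\label{eq:Hodge}
\frac{\pi b^2}{4T}\ \le\ \frac S2\,\frac{|b|^2}{|b_0|^2}+1\ \le\ \frac{S-\alpha(d'+|\Gamma|)}{2a^2}+1 .
\end{equation}

\subsection{An Integral Formula}
Let $z(C',n',j)$ be the coefficient of $q^{n'}\varepsilon^j$ in $\eta(\tau)^{12}Z_{C'}(\tau,\frac12+\varepsilon)$. It vanishes unless $n'\ge-|C'|/2$ and $j\ge-2|C'|$. Write $\hat\tau=-1/\tau$. Let $\cC_t$ be the arc on which $\hat\tau\in[-1,1]+\iu/t$, oriented from left to right at its highest point $\tau=\iu t$.

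\begin{proposition}\label{prop:integral}
Let $0<|C'|\le d$, $n'\le2n$, $j\le2d$ and $T/2\le t\le T$. Then
\[
z(C',n',j)=\sum_\bw z_\bw+z_{\rm err},
\]
where the sum is over the walls for $C'$, the term $z_\bw$ vanishes unless $j\ge-2D-1$, and
\begin{align}
|z_\bw|&\le\exp\Big(2\pi tn'_++\frac{\pi b^2}{4t}+\kappa\alpha D+cU(1+D+j_+)\Big),\label{eq:zw}\\
|z_{\rm err}|&\le e^{cU(|C'|+j_+)}\Big[\exp\big(\kappa\alpha|C'|+cn'_+\big)
+\max_\bw\exp\Big(\pi tn'_++\frac{\pi b^2}{4t}+\kappa\alpha D\Big)\Big].\label{eq:zerr}
\end{align}
For $(C',n',j)=(C,n,0)$ and $t=T$, the leading wall contributes
\begin{equation}\label{eq:main}
z_{\bw_0}=(-1)^k\int_{\cC_T}\eta(\hat\tau)^{12}\,Y_{\bw_0}(\hat\tau,0)\,q^{-n}\,d\tau.
\end{equation}
\end{proposition}

\begin{proof}
Define holomorphic functions $F_j$ on $\HH$ by
\[
\sum_jF_j(\tau)\,\varepsilon^j=\eta(\tau)^{12}\,Z_{C'}(\tau,\tfrac12+\varepsilon)\,e^{m'G_2(\tau)\varepsilon^2}.
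\]
Apply the modular transformation $\tau\mapsto\hat\tau$ and Corollary~\ref{cor:Jacobi}. With $\hat\lambda=-\varepsilon\hat\tau$, this gives
\begin{equation}\label{eq:cusp0}
\sum_jF_j(\tau)\,\varepsilon^j=(-1)^{k'}\eta(\hat\tau)^{12}\,e^{m'G_2(\hat\tau)\hat\lambda^2}\,Y_{C'}(\hat\tau,\hat\lambda).
\end{equation}
Let $F_{j,\bw}$ be the function obtained by replacing $Y_{C'}$ with $Y_\bw$ on the right.

The function $\eta^{12(k'+1)}Z_{C'}\,\phi_{-2,1}^{-m'}$ is an even elliptic function of weight $6k'+2m'$. So $F_j$ vanishes for odd $j$, and $F_j\,\eta^{12k'}\phi_{-2,1}(\tau,\frac12)^{-m'}$ is a weakly holomorphic modular form of weight $6k'+2m'+j$ for $\Gamma_0(2)$. Here $\phi_{-2,1}(\tau,\frac12)=-4\eta(2\tau)^4/\eta(\tau)^8$, whose square is modular of weight $-4$ for $\Gamma_0(2)$. We may therefore reduce the exponent $m'$ modulo $2$.

Put $J=|C'|+j_+$. It follows that there is a product $g$ of at most $cJ$ factors
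\[
\eta(\tau)^{\pm1},\qquad\eta(2\tau)^{\pm1},\qquad2E_2(2\tau)-E_2(\tau)
\]
such that $F_jg$ is modular of weight $2$ for $\Gamma_0(2)$. The Hauptmodul $x=\eta(2\tau)^{24}/\eta(\tau)^{24}$ has a zero at the cusp $\infty$ and a pole at the cusp $0$. Multiply $g$ by a power of $1/x$, with exponent at most $cJ$. By Theorem~\ref{thm:polar} we can arrange in this way that $\big(F_j-\sum_\bw F_{j,\bw}\big)g$ vanishes at the cusp $0$, and that $g=q^{-e}(1+O(q))$ with $0\le e\le cJ$.

Write $F_j[i]$ for the coefficient of $q^i$ in $F_j$. For $i<e$, Lemma~\ref{lem:low} gives
\begin{equation}\label{eq:Flow}
|F_j[i]|\le\exp\big(\kappa\alpha|C'|+cUJ\big).
\end{equation}
For $n'\ge e$, let $g_{n'}=q^{-n'}+\sum_{i<e}g_{n',i}\,q^{-i}$ be the function of Lemma~\ref{lem:dual}. The form $F_j\,g_{n'}\,d\tau$ descends to a holomorphic $1$-form on $\HH/\Gamma_0(2)\cong\C^\times$. The arc $\cC_t$ and a horizontal segment of length one map to homologous loops. The difference $F_j-\sum_\bw F_{j,\bw}$ contributes no residue at the cusp $0$. Hence
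\[
F_j[n']=\sum_\bw\int_{\cC_t}F_{j,\bw}\,q^{-n'}d\tau
+\sum_\bw\int_{\cC_t}F_{j,\bw}\,\big(g_{n'}-q^{-n'}\big)\,d\tau
-\sum_{i<e}g_{n',i}\,F_j[i].
\]
On $\cC_t$ the function $F_{j,\bw}$ satisfies the bound \eqref{eq:Ybound}, and $|q^{-n'}|\le e^{2\pi tn'}$. So the terms of the first sum satisfy \eqref{eq:zw}. By \eqref{eq:Flow} and Lemma~\ref{lem:dual}, the other two sums satisfy \eqref{eq:zerr}. For $n'<e$ we regard all of $F_j[n']$ as error.

Finally, $z(C',n',j)$ is the coefficient of $q^{n'}$ in $\sum_iF_{j-2i}\,(-m'G_2)^i/i!$. The Fourier coefficients of $(m'G_2)^i$ that occur here have total size at most $e^{Ui}$. We have $2i\le j+2|C'|$, and $2i\le j+2D+1$ in the terms that come from $\bw$. So both bounds are preserved. Since $Y_{\bw_0}$ has no pole, only $i=0$ contributes to \eqref{eq:main}. Note that $n\ge e$ there, because $h$ is small.
\end{proof}

\subsection{The Dominant Term}

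\begin{proposition}\label{prop:asymptotic}
Assume \eqref{eq:hyp}. If $h$ is sufficiently small then, as $d\to\infty$,
\[
z(C,n,0)\sim2^{-21/4}\,n^{9/4}\,(C^2)^{-7/4}\,e^{S}.
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:integral} with $t=T$. We use \eqref{eq:scales}, \eqref{eq:Hodge} with $d'=0$, and the inequality $\kappa\alpha D\le\frac3{10}\alpha|\Gamma|$.
\begin{itemize}
\item A wall with $a=1$ and $\Gamma\ne0$ has $|z_\bw|\le\exp\big(S-\frac15\alpha|\Gamma|+cU|\Gamma|\big)\le e^{S-\alpha/6}$.
\item A wall with $a\ge3$ has $|z_\bw|\le\exp\big((\frac12+\frac1{18}+\frac3{10})S+cUd\big)\le e^{9S/10}$.
\item The error term has $|z_{\rm err}|\le\exp\big(\frac34S+cUd\big)\le e^{9S/10}$.
\end{itemize}
There are polynomially many walls, so $z(C,n,0)=z_{\bw_0}+O(e^{S-\alpha/7})$.

By \eqref{eq:Ybound}, the part of the integral \eqref{eq:main} with $\Im\tau\le T/2$ is $O(e^{9S/10})$. On the remaining part we use \eqref{eq:leading}, together with
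\[
\eta(\hat\tau)^{12}=-\tau^6\eta(\tau)^{12},\qquad
\eta(\hat\tau/2)^{24}=(2\tau)^{12}\eta(2\tau)^{24},\qquad
\partial_{\hat\tau/2}=2\tau^2\partial_\tau.
\]
Both $k$ and $|\tau|^2$ are $O(d)$, whereas $b_0^2$ is of order $d^2$. So the integrand is
\[
-2^{-13}\,b_0^2\,\tau^{-6}\ \e\Big(\frac{b_0^2}{8\tau}-\big(n+\tfrac32\big)\tau\Big)\,\big(1+O(d^{-1})\big).
\]
Put $\tau=\iu T\zeta$. The exponential becomes $\exp\big(\frac S2(\zeta+\zeta^{-1})\big)$, and $\zeta$ lies on the fixed circle $\Re(\zeta^{-1})=1$. On this circle the real part of $\zeta+\zeta^{-1}$ has a unique maximum, which is non-degenerate, at the saddle point $\zeta=1$. Laplace's method gives
\[
z_{\bw_0}\sim2^{-13}\,b_0^2\,T^{-6}\sqrt{T/2n}\ e^S.
\]
Substituting $b_0^2\sim C^2$ and $T^2\sim C^2/8n$ completes the proof.
\end{proof}

\section{Black Hole Entropy}

\subsection{The Proof of Theorem~\ref{thm:A}}\label{sec:proofA}
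The inequality is unchanged when $H$ is rescaled, so we take $H=\pi^*\omega+hW$. Then $H^3=3h\omega^2$, and the constant in the theorem is
\[
K_{\rm BH}=\Big(\frac23\Big)^{3/2}\frac{\pi}{\sqrt{h\,\omega^2}}.
\]
Suppose that the theorem fails for a small value of $h$. Then there are $A$ and $0<K<K_{\rm BH}$ such that
\begin{equation}\label{eq:contra}
|\Omega(\beta,j)|\le A\exp\big(K(H\cdot\beta)^{3/2}\big)\qquad\text{for all $\beta$ and $j$.}
\end{equation}
In the range of \eqref{eq:hyp} we have $H\cdot\beta\le(1+c_0h)d$. By \eqref{eq:scales}, $K_{\rm BH}\sqrt d\sim(\frac23)^{3/2}\alpha$, and $(\frac23)^{3/2}<0.55$. So in this range
\[
K(H\cdot\beta)^{3/2}\le\tfrac35\alpha\,H\cdot\beta\le\tfrac35\alpha|\pi_*\beta|+h\alpha\,H_1\cdot\beta.
\]
Thus \eqref{eq:hyp} holds with $\kappa=\frac35$ for all large $d$. By Proposition~\ref{prop:asymptotic},
\[
\log z(C,n,0)\sim S\sim K_{\rm BH}\,(d+hn)^{3/2}.
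\]
On the other hand, we can repeat the proof of Lemma~\ref{lem:low} with \eqref{eq:contra} in place of \eqref{eq:hyp}. The function $x^{3/2}$ is superadditive, so this gives
\[
\log|z(C,n,0)|\le K\,(d+hn)^{3/2}+O(d\log d).
\]
This is a contradiction. The last statement of the theorem follows, because the degrees defined by any two ample classes are comparable on effective curves. \qed

\subsection{The Proof of Theorem~\ref{thm:B}}\label{sec:proofB}
By assumption there is a $K$ such that $|\Omega(\beta,j)|\le\exp\big(K(H_1\cdot\beta)^{3/2}\big)$ for all $\beta\neq0$ and all $j$. We have $U\sim\pi h^{-1/6}\sqrt{d/\omega^2}$. So if $h$ is small in terms of $K$ and $\omega$, then \eqref{eq:hyp} holds with $\kappa=0$. It remains to pass from the partition function to connected invariants, and then to remove multiple covers.

For $\lambda_0\in\{0,\frac12\}$, let $\varphi_{\lambda_0}(C',n')$ be the coefficient of $\mathsf v^{C'}q^{n'}(\lambda-\lambda_0)^0$ in
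\[
\log\sum_{C''}\eta^{12}Z_{C''}(\tau,\lambda)\,\mathsf v^{C''}.
\]
In \eqref{eq:GV} near $\lambda=\frac12$, a term with $l$ odd takes the value $4^{g-1}n_{g,\beta}/l$. The terms with $l$ even reproduce, up to a factor of $\frac12$, the expansion at $\lambda=0$ in half the class. M\"obius inversion therefore gives
\begin{equation}\label{eq:Mobius}
\frac{\Omega(C,n)}{16}=\sum_{l\text{ odd}}\frac{\mu_{\text{M\"ob}}(l)}l
\Big[\varphi_{1/2}\Big(\frac Cl,\frac nl\Big)-\frac12\,\varphi_0\Big(\frac C{2l},\frac n{2l}\Big)\Big].
\end{equation}
Lemma~\ref{lem:values} on the line $\Im\tau=\frac12$ shows that each term $\varphi_0$ here is at most $\exp(cUd+cn)$. This is negligible.

Each term $\varphi_{1/2}$ is a sum of products $\prod_iz(C'_i,n_i,j_i)$, with coefficients of absolute value at most one. Here $C'_i\ne0$ and $\sum j_i=0$. We have $\sum(n_i)_+\le n+d/2$ and $\sum(j_i)_+\le2d$, and there are at most $e^{cUd}$ products. If $|C'|\le d/2$, then Proposition~\ref{prop:integral} with $t=\frac34T$ and the first inequality in \eqref{eq:Hodge} give
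\begin{equation}\label{eq:small}
|z(C',n',j)|\le\exp\Big(\tfrac32\pi Tn'_++\tfrac13\alpha|C'|+cU(|C'|+j_+)\Big).
\end{equation}
So the products in which every $|C_i'|$ is at most $d/2$ contribute at most $\exp\big(\frac38S+\frac13S+cUd\big)$ in total. This disposes of all the terms in \eqref{eq:Mobius} with $l\ge3$.

Apart from $z(C,n,0)$ itself, each remaining product has one large factor, of base degree $d-d'$ with $1\le d'<d/2$. We estimate this factor by Proposition~\ref{prop:integral} with $t=T$, and the other factors by \eqref{eq:small}. By \eqref{eq:Hodge}, the terms $z_{\rm err}$ contribute at most $\exp\big(\frac78S+cUd\big)$ in total.

Consider finally a term $z_\bw$ of the large factor. Its exponent $j$ is at least $-2D-1$, so $\sum(j_i)_+\le2d'+2D+1$. The term is zero unless its fibre degree is non-negative, so $\sum(n_i)_+\le n+d'/2$. By \eqref{eq:Hodge}, \eqref{eq:zw} and \eqref{eq:small}, the product is at most
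\[
\exp\Big(S-\tfrac12\alpha(d'+|\Gamma|)+\tfrac13\alpha d'+cU(d'+|\Gamma|)\Big)\le e^{S-\alpha d'/7}.
\]
For given $d'$ there are at most $e^{cUd'}$ such terms. We conclude that
\[
\Omega(C,n)=16\,z(C,n,0)+O\big(e^{S-\alpha/8}\big).
\]
Since $\alpha$ is of order $\sqrt d$, Proposition~\ref{prop:asymptotic} completes the proof. \qed

\appendix

\section{Basic Estimates for Modular Forms}

In this appendix $c$ denotes absolute constants.

\begin{lemma}\label{lem:Sturm}
Let $F$ be a holomorphic modular form of weight $w$ for $\SL(2,\Z)$, whose Fourier coefficients up to $q^{w/12}$ have absolute value at most one. Then
\[
|F(\tau)|\le c^{w+1}\max\big(1,(\Im\tau)^{-w}\big).
\]
\end{lemma}

\begin{proof}
Write $F=E_4^aE_6^b\,p(\eta^{24}/E_4^3)$, where $b\in\{0,1\}$ and $p$ is a polynomial of degree at most $a/3$. The function $\eta^{24}/E_4^3$ is a co-ordinate near $q=0$. The coefficients of $p$ are the first Taylor coefficients of $F/E_4^aE_6^b$ in this co-ordinate, and they do not change if $F$ is truncated after $q^{w/12}$. Cauchy's estimate on a small fixed circle bounds them by $c^{w+1}$. Each of $E_4$, $E_6$ and $\eta^{24}$ satisfies a bound of the stated form for its own weight, and the lemma follows.
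\end{proof}

The next lemma is a quantitative version of the usual construction of Faber polynomials and dual bases; compare \cite{DJ}. Recall that $x=\eta(2\tau)^{24}/\eta(\tau)^{24}$.

\begin{lemma}\label{lem:dual}
Let $g=q^{-e}(1+O(q))$, with $e\ge0$, be a product of at most $L$ factors $\eta(\tau)^{\pm1}$, $\eta(2\tau)^{\pm1}$ and $2E_2(2\tau)-E_2(\tau)$, where $L\ge1$. For each $n\in e+\Z_{\ge0}$ there is a polynomial $p$ such that $g_n=g\cdot p(1/x)$ has the following properties.
\begin{itemize}
\item[(a)] $g_n=q^{-n}+\sum_{i<e}g_{n,i}\,q^{-i}$, with $|g_{n,i}|\le c^{\,n+L+|i|}$.
\item[(b)] For $t\ge c$, we have $|g_n-q^{-n}|\le\exp(\pi tn+ctL)$ on the arc $\cC_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $0<\rho<1$ so that $x$ is a co-ordinate on the neighbourhood $|x|\le\rho$ of $q=0$, and so that $2E_2(2\tau)-E_2(\tau)$ has no zero there. Expand
\[
q^{-n}/g=\sum_{i\ge e-n}a_ix^i.
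\]
Cauchy's estimate gives $|a_i|\le c^{n+L}\rho^{-i}$. Put $g_n=g\sum_{i\le0}a_ix^i$. When $\Im\tau$ exceeds a suitable constant $y_0$, we have $|x|\le\rho/2$ and
\[
|g_n-q^{-n}|=\Big|\,g\sum_{i>0}a_ix^i\Big|\le c^{n+L}|g|.
\]
This proves (a), by integration along $\Im\tau=y_0$.

On $\cC_t$ we have $t/(t^2+1)\le\Im\tau\le t$, and hence $|g|\le e^{ctL}$. So (b) holds where $\Im\tau\ge y_0$. At any other point of $\cC_t$, every $\Gamma_0(2)$-translate of $\tau$ has imaginary part at most
\[
\max\Big(y_0,\ \frac1{4\,\Im\tau}\Big)\le\frac t3.
\]
Since $x$ vanishes only at the cusp $\infty$, it follows that $|x|^{-1}\le c\,e^{2\pi t/3}$. Thus $|g_n|\le c^{n+L}e^{2\pi tn/3+ctL}$ and $|q^{-n}|\le c^n$ at such a point, which proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} S.~Alexandrov, A.~Klemm and B.~Pioline, \emph{Large order enumerative geometry, black holes and black rings}, arXiv:2605.19552.

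\bibitem{BCR} S.~Beentjes, J.~Calabrese and J.~Rennemo, \emph{A proof of the Donaldson--Thomas crepant resolution conjecture}, Invent. Math. \textbf{229} (2022).

\bibitem{BMPV} J.~Breckenridge, R.~Myers, A.~Peet and C.~Vafa, \emph{D-branes and spinning black holes}, Phys. Lett. B \textbf{391} (1997).

\bibitem{BrEll} T.~Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. \textbf{498} (1998).

\bibitem{BrHall} T.~Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem{BM} T.~Bridgeland and A.~Maciocia, \emph{Fourier--Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. \textbf{11} (2002).

\bibitem{Brini} A.~Brini, \emph{Conifold gap and all-genus mirror symmetry for local $\Proj^2$}, arXiv:2509.19298.

\bibitem{BK} I.~Burban and B.~Kreussler, \emph{Derived categories of irreducible projective curves of arithmetic genus one}, Compos. Math. \textbf{142} (2006).

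\bibitem{CDKL} A.~Castro, J.~Davis, P.~Kraus and F.~Larsen, \emph{5D black holes and strings with higher derivatives}, arXiv:hep-th/0703087.

\bibitem{CM} A.~Castro and S.~Murthy, \emph{Corrections to the statistical entropy of five dimensional black holes}, J. High Energy Phys. (2009).

\bibitem{CGYZ} H.-L.~Chang, S.~Guo, L.~You and H.~Zhang, \emph{Conifold gap for the quintic threefold}, arXiv:2609.13921.

\bibitem{CI} T.~Coates and H.~Iritani, \emph{Gromov--Witten invariants of local $\Proj^2$ and modular forms}, Kyoto J. Math. \textbf{61} (2021), arXiv:1804.03292.

\bibitem{DM} F.~Denef and G.~Moore, \emph{Split states, entropy enigmas, holes and halos}, arXiv:hep-th/0702146.

\bibitem{DIW} A.~Doan, E.~Ionel and T.~Walpuski, \emph{The Gopakumar--Vafa finiteness conjecture}, arXiv:2103.08221.

\bibitem{DJ} W.~Duke and P.~Jenkins, \emph{On the zeros and coefficients of certain weakly holomorphic modular forms}, Pure Appl. Math. Q. \textbf{4} (2008).

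\bibitem{HMVV} B.~Haghighat, S.~Murthy, C.~Vafa and S.~Vandoren, \emph{F-theory, spinning black holes and multi-string branches}, J. High Energy Phys. (2016).

\bibitem{HVX} I.~Halder, C.~Vafa and K.~Xu, \emph{Black hole entropy for M-theory on the quintic threefold via F-theoretic strings}, arXiv:2404.01380.

\bibitem{HKK} M.-x.~Huang, S.~Katz and A.~Klemm, \emph{Topological string on elliptic CY 3-folds and the ring of Jacobi forms}, J. High Energy Phys. (2015).

\bibitem{HKMT} M.-x.~Huang, A.~Klemm, M.~Mari\~no and A.~Tavanfar, \emph{Black holes and large order quantum geometry}, arXiv:0704.2440.

\bibitem{Joyce} D.~Joyce, \emph{Configurations in abelian categories III: stability conditions and identities}, Adv. Math. \textbf{215} (2007).

\bibitem{JS} D.~Joyce and Y.~Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012).

\bibitem{KKV} S.~Katz, A.~Klemm and C.~Vafa, \emph{M-theory, topological strings and spinning black holes}, Adv. Theor. Math. Phys. \textbf{3} (1999).

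\bibitem{Langer} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004).

\bibitem{OP} G.~Oberdieck and A.~Pixton, \emph{Gromov--Witten theory of elliptic fibrations: Jacobi forms and holomorphic anomaly equations}, Geom. Topol. \textbf{23} (2019), arXiv:1709.01481.

\bibitem{OS} G.~Oberdieck and J.~Shen, \emph{Curve counting on elliptic Calabi--Yau threefolds via derived categories}, J. Eur. Math. Soc. \textbf{22} (2020), arXiv:1608.07073.

\bibitem{PP} R.~Pandharipande and A.~Pixton, \emph{Gromov--Witten/Pairs correspondence for the quintic 3-fold}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem{SV} A.~Strominger and C.~Vafa, \emph{Microscopic origin of the Bekenstein--Hawking entropy}, Phys. Lett. B \textbf{379} (1996).

\bibitem{Toda} Y.~Toda, \emph{Stability conditions and curve counting invariants on Calabi--Yau 3-folds}, Kyoto J. Math. \textbf{52} (2012).

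\bibitem{Vafa} C.~Vafa, \emph{Black holes and Calabi--Yau threefolds}, arXiv:hep-th/9711067.

\end{thebibliography}

\end{document}
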